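\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}

\title[Decomposition matrices of finite reductive groups]
{Semisimple character values and decomposition matrices of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

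\begin{abstract}
We ask how much of an irreducible character of a finite reductive group can be
recovered from its values on semisimple elements. The answers are two theorems on
decomposition matrices in the defining characteristic.

1. There is an absolute constant $q_0$, independent of the rank, with the following
property. For a connected reductive group over $\F_q$ with $q\ge q_0$, two irreducible
characters label equal rows of the decomposition matrix if and only if they have the
same multiplicity in every Deligne--Lusztig character. In particular, a row determines
the Lusztig series of its character.

2. If $q>2$ then, for every $n$, no two rows of the decomposition matrix of $\GL_n(q)$
are proportional. If $q=2$ there is one infinite family of exceptions, which we
describe.
\end{abstract}

\maketitle

\section{Introduction}

Two ordinary irreducible characters of a finite group label equal rows of its
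$p$-decomposition matrix exactly when they agree on $p'$-elements. Wildon \cite{Wildon}
determined when this happens in symmetric groups. McDowell \cite{McDowell} and Fayers
and McDowell \cite{FM} raise the problem for an arbitrary finite group, and solve it in
most cases for alternating groups and double covers. This paper treats finite reductive
groups in their defining characteristic, where the $p'$-elements are the semisimple
elements. The answer is known when the field is very large compared with the rank. The
difficulty lies in the opposite direction.

\begin{question}\label{Q}
Fix $q$. If two irreducible characters of $\GL_n(q)$ agree on all semisimple elements,
are they equal, however large $n$ may be? What is the corresponding statement for the
other finite reductive groups?
\end{question}

Our general method is given in \S 2. We reduce a linear relation between semisimple
character values to a relation on one maximal torus, and use the symmetry of that torus
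to turn it into a polynomial identity. The identity is then refuted by a well-chosen
specialisation. The outcome, Theorem~\ref{Thm:Indep}, is that Deligne--Lusztig
characters from a limited number of Lusztig series remain linearly independent on
semisimple elements. For general linear groups the polynomials factorise, and this lets
us deal with every $q$.

\subsection{Finite reductive groups}
Let $G$ be a connected reductive group defined over $\F_q$, where $q$ is a power of
$p$, and let $F$ be the Frobenius map. We call $G$ \emph{classical} if all its simple
factors have type $A$, $B$, $C$ or $D$ and none is a triality form. There is no
restriction on the isogeny type or the centre.

Given an $F$-stable maximal torus $T$ and a linear character $\theta$ of $T^F$, let
$R_T(\theta)$ be the Deligne--Lusztig character of $G^F$ defined in \cite{DL}. By a
\emph{Lusztig series} we always mean a rational series (see \cite[\S 2.6]{GM}). We write
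$f^\circ$ for the restriction of a class function $f$ to the semisimple elements. Thus
if $\chi$ is a character, $\chi^\circ$ is the Brauer character of its reduction
modulo~$p$. The following theorem is proved in \S 3.

\begin{theorem}\label{Thm:Main}
Suppose that $q\ge 10^{12}$, or that $G$ is classical and $q\ge 2^{14}$. Let $\chi$ and
$\psi$ be irreducible characters of $G^F$ and let $c\in\C$. Then
$\chi^\circ=c\,\psi^\circ$ if and only if
\[ \langle\chi,R_T(\theta)\rangle=c\,\langle\psi,R_T(\theta)\rangle
\quad\text{for all pairs $(T,\theta)$.} \]
In this case $\chi$ and $\psi$ lie in the same Lusztig series.
\end{theorem}

\noindent\emph{Remarks on Theorem \emph{\ref{Thm:Main}}.}

\begin{enumerate}
\item The `if' part is due to Deligne and Lusztig \cite[7.6]{DL} and holds for all $q$.
It accounts, for example, for the two characters of $\SL_2(q)$ of degree $(q+1)/2$,
for $q$ odd, having the same reduction.

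\item The closest earlier result is that of Lusztig \cite[Proposition~4]{Lusztig}. His
argument recovers the multiplicities from the values on \emph{regular} semisimple
elements, provided that in each $T^F$ the proportion of non-regular elements is less
than $2^{1-2|W|}$, where $W$ is the Weyl group. Chan and Oi \cite{CO}, extending work of
Henniart \cite{Henniart}, characterise the irreducible characters $\pm R_T(\theta)$
when this proportion in $T^F$ is less than $1/(2|W^F|)$, where $W^F=N_{G^F}(T)/T^F$.
Applied to all tori, either hypothesis forces $q$ to grow with the rank. Similarly,
Jantzen's generic description of the reduction of $R_T(\theta)$ requires $p$ to grow
with the Coxeter number (see \cite{LLLM}). What is new in Theorem~\ref{Thm:Main} is that
one bound serves for all ranks. We have not tried to optimise the constants.

\item No such theorem can be proved using regular semisimple elements alone. Let $q$ be
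odd and let $\chi_0$ be the irreducible principal series character of $\GL_{q-1}(q)$
formed from all $q-1$ characters of $\F_q^\times$. The only regular semisimple class on
which $\chi_0$ could be non-zero is the one with eigenvalue set $\F_q^\times$. This
class is stable under multiplication by a generator of the centre, and the generator
acts by $-1$. So $\chi_0$ vanishes there too. For $n\ge q+1$, the Harish-Chandra
products of $\chi_0$ with the cuspidal characters of $\GL_{n-q+1}(q)$ are therefore
irreducible characters of $\GL_n(q)$, in different series, which vanish on every regular
semisimple element.
\end{enumerate}

\subsection{General linear groups}
Let $\Gamma$ be the union of the character groups of the groups $\F_{q^m}^\times$, where
a character is identified with its compositions with norm maps. Let $\mathcal O$ be the
set of orbits of $\theta\mapsto\theta^q$ on $\Gamma$, and write $d(\phi)$ for the size of
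the orbit $\phi$. By Green \cite{Green}, the irreducible characters $\chi^{\bl}$ of
$\GL_n(q)$ are labelled by the partition-valued functions $\bl$ on $\mathcal O$ such that
$\sum_\phi d(\phi)|\bl(\phi)|=n$. In our convention the trivial character has
$\bl(1)=(n)$. When $q=2$ we write $\omega$ for the unique orbit of size~$2$. In \S 4 we
answer the first part of Question~\ref{Q} completely.

\begin{theorem}\label{Thm:GL}
Let $\chi^{\bl}$ and $\chi^{\bmu}$ be distinct irreducible characters of $\GL_n(q)$.
\begin{enumerate}
\item[(i)] If $q>2$ then their reductions modulo $p$ are not proportional.
\item[(ii)] If $q=2$ then their reductions are proportional if and only if
$\bl(\phi)=\bmu(\phi)$ for all $\phi\ne 1,\omega$ and, after possibly exchanging $\bl$
and $\bmu$,
\[ \bl(1)=(2),\quad \bl(\omega)=\varnothing,\qquad
\bmu(1)=\varnothing,\quad \bmu(\omega)=(1). \]
In this case the reductions are equal.
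\end{enumerate}
\end{theorem}

\noindent\emph{Remarks on Theorem \emph{\ref{Thm:GL}}.}

\begin{enumerate}
\item All the exceptions come from the two linear characters of $\GL_2(2)\cong S_3$.
Since there are orbits in $\mathcal O$ of every size, exceptions occur precisely when
$q=2$ and either $n=2$ or $n\ge5$.

\item Wildon \cite{Wildon} uses central characters to connect equal rows with generating
sets for the centre of the group algebra. The same connection shows that, apart from
these exceptions, the semisimple class sums generate the centre of $\C\GL_n(q)$. See
Corollary~\ref{Cor:GLcentre}.
\end{enumerate}

\section{Results on character values}

\subsection{Functions on finite abelian groups}
Let $A$ be a finite abelian group with character group $\widehat A$. For $B\subseteq A$
and $X\subseteq\widehat A$, let $\delta_B(X)$ be the dimension of the space of linear
combinations of $X$ that are supported on $B$. Taking orthogonal complements shows that
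$\delta_B(X)$ is also the codimension in $\C^B$ of the span of the restrictions to $B$
of the characters not in $X$. We need a form of the uncertainty principle (compare
\cite{DS}).

\begin{lemma}\label{Lem:Unc}
We have $\delta_B(X)\le |B|\,|X|/|A|$.
\end{lemma}

\begin{proof}
Let $\pi_B$ and $\pi_X$ be the orthogonal projections of $\C^A$ onto $\C^B$ and onto the
span of $X$. The operator $\pi_B\pi_X\pi_B$ is positive semidefinite, has trace
$|B||X|/|A|$, and is the identity on the intersection of these two subspaces.
\end{proof}

Now take finitely many pairs $(A_\tau,B_\tau)$ as above; we call the indices $\tau$
\emph{types}. Introduce a variable $x_{\tau,\xi}$ for each $\tau$ and each
$\xi\in\widehat{A_\tau}$, and suppose that each variable is given a \emph{label} and a
positive \emph{weight}. The \emph{content} of a monomial is the function sending a label
to the total weight of the variables with that label, counted with multiplicity. A
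character $(\xi_{\tau,j})$ of a product $\prod_\tau A_\tau^{n_\tau}$ determines the
monomial $\prod_{\tau,j}x_{\tau,\xi_{\tau,j}}$, and so it too has a content. For a finite
set $\Lambda$ of labels put
\[ \delta(\Lambda)=\sum_\tau \delta_{B_\tau}
\bigl(\{\xi:\text{the label of $x_{\tau,\xi}$ lies in $\Lambda$}\}\bigr). \]

\begin{proposition}\label{Prop:Sym}
Let $g$ be a function on $\prod_\tau A_\tau^{n_\tau}$ which is invariant under permuting
factors of the same type and which vanishes on
$\prod_\tau(A_\tau\setminus B_\tau)^{n_\tau}$. Suppose that all characters occurring in
$g$ have contents in a set $\E$, and that $\Lambda_0$ is a finite set of labels such that
\begin{enumerate}
\item[(a)] distinct members of $\E$ have distinct restrictions to $\Lambda_0$;
\item[(b)] $\delta(\Lambda_0\cup\Lambda)<(|\Lambda|+1)/2$ for every finite set $\Lambda$
of labels.
\end{enumerate}
Then $g=0$.
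\end{proposition}

\begin{proof}
Expand $g$ in characters and replace each character by its monomial, obtaining a
polynomial $P$. By symmetry, characters with the same monomial have the same
coefficient. So it suffices to show that $P=0$.

Let $U=\bigoplus_\tau\C^{B_\tau}$ and let $v_{\tau,\xi}\in U$ be the restriction of
$\bar\xi$ to $B_\tau$. Let $V$ be the space of points $x$ such that
$\sum x_{\tau,\xi}v_{\tau,\xi}=0$. By Fourier inversion, a point of $V$ has the form
$x_{\tau,\xi}=\sum_{a\notin B_\tau}u_{\tau,a}\xi(a)$. At this point $P$ takes the value
$\sum_{\mathbf a}g(\mathbf a)\prod_{\tau,j}u_{\tau,a_{\tau,j}}$, where $\mathbf a$ runs
over $\prod_\tau(A_\tau\setminus B_\tau)^{n_\tau}$. Hence $P$ vanishes on $V$.

We use the defect form of Rado's theorem (see \cite[\S 11.2]{Oxley}): given finitely
many finite sets of vectors $M_\ell$, the greatest number of linearly independent
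vectors that can be chosen, at most one from each set, is
\[ \min_\Lambda\Bigl(|\Lambda|+\dim\Bigl\langle\bigcup_{\ell\notin\Lambda}M_\ell
\Bigr\rangle\Bigr). \]
For each label $\ell\notin\Lambda_0$, let $M_\ell\subseteq U\oplus U$ consist of the
vectors $(v_{\tau,\xi},0)$ and $(0,v_{\tau,\xi})$ for which $x_{\tau,\xi}$ has label
$\ell$. The quantity to be minimised is
$|\Lambda|+2\dim U-2\delta(\Lambda_0\cup\Lambda)$, which is at least $2\dim U$ by (b).
So there are two sets of variables $S_1$ and $S_2$, each indexing a basis of $U$, whose
$2\dim U$ labels are distinct and lie outside $\Lambda_0$. Call these variables
\emph{spare}, and write $z$ for the list of all the other variables.

On $V$, the coordinates in $S_2$ and $z$ are free, and those in $S_1$ are linear
functions of them. When $z=0$, the coordinates in $S_1$ are obtained from those in $S_2$
by an invertible linear map. We may therefore fix values for $S_2$ so that all the spare
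coordinates are non-zero at $z=0$. Each monomial of $P$ then becomes $z^e$ times a
polynomial in $z$ with non-zero constant term, where $z^e$ is the result of deleting its
spare variables.

Different monomials of $P$ give different exponents $e$. Indeed, $e$ determines the
content on $\Lambda_0$, and so by (a) it determines the whole content. Since each label
has at most one spare variable, the exponents of the spare variables are determined as
well. If $P\ne0$, a term $z^e$ of least total degree therefore cannot cancel,
contradicting the vanishing of $P$ on $V$.
\end{proof}

\subsection{Irreducible root systems}\label{Sec:Roots}
Let $\Psi$ be an irreducible reduced root system with coroot lattice $L$ and Weyl group
$W$. We regard roots as linear forms on $L\otimes\Q$. A \emph{coweight} is a vector on
which all roots take integer values. Let $\gamma$ be an automorphism of the root system,
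acting on $L$. Let $Q\ge2$ be an integer, and in this subsection put $F=Q\gamma$.

The pair $(\Psi,\gamma)$ is \emph{classical} in the following two cases. Here $e_i$ is
the standard basis of $\Q^n$ and $x_i$ is the dual basis.
\begin{enumerate}
\item[(A)] The lattice $L$ consists of the vectors in $\Z^n$ with coordinate sum zero,
the roots are the $x_i-x_j$, and $\gamma=\eps\pi$ for a sign $\eps$ and a permutation
$\pi$. If $n=2$ we take $\eps=1$.
\item[(BCD)] We have $L\otimes\Q=\Q^n$, the roots are the $\pm x_i\pm x_j$, possibly
together with the $\pm x_i$ or the $\pm2x_i$, and $\gamma$ is a signed permutation. Note
that $2e_i\in L$ and that $2x_i$ lies in the root lattice.
\end{enumerate}
In both cases $\gamma$ permutes the indices $1,\dots,n$, so we may speak of its cycles.
The pairs that cannot be put in either form are called \emph{exceptional}. They have type
$G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, or type $D_4$ with $\gamma$ of order $3$ modulo $W$.
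For these, $|\Psi|\le240$ and $|W|<7\cdot10^8$.

Next we define the \emph{test forms}. In the exceptional case they are all the roots. In
the classical case they are the roots $\pm x_i\pm x_j$ for which $i$ and $j$ lie in the
same cycle of $\gamma$, together with all the forms $\pm2x_i$ in case (BCD). A coweight
$y$ is \emph{admissible} if no test form takes an integer value at $t=(F-1)^{-1}y$. For
$\alpha$ in the root lattice we have
\begin{equation}\label{eq:shift}
\alpha(t)\equiv Q\,\alpha(\gamma t)\pmod{\Z}.
\end{equation}
The denominators here are prime to $Q$, so $\alpha(t)\in\Z$ if and only if
$\alpha(\gamma t)\in\Z$. It is therefore enough to check one test form from each
$\gamma$-orbit.

An \emph{$F$-character} is a homomorphism $\theta:L\to\C^\times$ such that
$\theta\circ F=\theta$. Its order is finite and prime to $Q$. Let $W_\theta$ be the group
generated by the reflections whose coroots lie in $\ker\theta$. The \emph{series} of
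$\theta$ is the set
\[ \{\theta\circ w: w\in W,\ wFw^{-1}\in W_\theta F\}. \]

\begin{lemma}\label{Lem:Key}
Let $r\ge1$. Suppose that $Q\ge512\,r\log_2Q$, and in the exceptional case also that
$Q\ge2\cdot10^{11}r$. Let $y_0$ be a coweight and let $g$ be a function on $y_0+L$ such
that
\begin{enumerate}
\item[(i)] $g$ is invariant under the centraliser of $\gamma$ in $W$;
\item[(ii)] $y\mapsto g(y_0+y)$ is a linear combination of $F$-characters from at most
$r$ series;
\item[(iii)] $g$ vanishes at all admissible points of $y_0+L$.
\end{enumerate}
Then $g=0$.
\end{lemma}

We first show how this lemma is used, and prove it in \S\ref{Sec:Proof}.

\subsection{Values on semisimple elements}
We return to the group $G$ with Frobenius map $F$.

\begin{theorem}\label{Thm:Indep}
Let $r\ge1$. Suppose that $q\ge512\,r\log_2q$, and if $G$ is not classical also that
$q\ge2\cdot10^{11}r$. Let $f$ be a linear combination of irreducible characters of $G^F$
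from at most $r$ Lusztig series. Then $f^\circ=0$ if and only if
$\langle f,R_T(\theta)\rangle=0$ for all $(T,\theta)$.
\end{theorem}

We need some preparation. For each $F$-stable maximal torus $T$ put
$f_T=\sum_\theta\langle f,R_T(\theta)\rangle\theta$. This function on $T^F$ is invariant
under $W^F$, where $W=N_G(T)/T$. If $s\in G^F$ is semisimple, then by \cite[7.6]{DL},
\begin{equation}\label{eq:DL}
\St(s)f(s)=\sum_{T\ni s}\eps_G\,\eps_T\,f_T(s).
\end{equation}
Here $\St$ is the Steinberg character, which is non-zero exactly on the semisimple
elements, and $\eps_H=(-1)^{\text{$\F_q$-rank of $H$}}$. The sum is over the $F$-stable
maximal tori of the connected centraliser $C_G^\circ(s)$.

Let $Y$ be the cocharacter lattice of $T$. Then $F$ acts on $Y$ as $q\gamma$, where
$\gamma$ has finite order and permutes the coroots. Identify $\overline\F_p^\times$ with
$\Z_{(p)}/\Z$, so that $T=Y\otimes\Z_{(p)}/\Z$. The map $y\mapsto t(y)=(F-1)^{-1}y+Y$
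induces a $W^F$-equivariant isomorphism $Y/(F-1)Y\to T^F$. Through it we regard
characters of $T^F$ as characters of $Y$.

If $(T,\theta)$ and $(T,\theta')$ belong to the same Lusztig series, then
\begin{equation}\label{eq:series}
\theta'=\theta\circ w\quad\text{for some $w\in W$ such that $wFw^{-1}\in W_\theta F$,}
\end{equation}
with $W_\theta$ defined as in \S\ref{Sec:Roots}. To see this, let $s^*$ and $s'^*$ be the
corresponding elements of the dual torus $T^*$. They are conjugate by a rational element
$a$ of the dual group. Choose $b\in C^\circ(s^*)$ so that $n=ab$ normalises $T^*$. Then
$n$ conjugates $s^*$ to $s'^*$, and $n^{-1}F^*(n)=b^{-1}F^*(b)$ lies in $C^\circ(s^*)$,
whose Weyl group is $W_\theta$. This gives \eqref{eq:series}.

Let $\Psi$ be an irreducible component of the root system, and let $d$ be the length of
its $\gamma$-orbit. We apply the definitions of \S\ref{Sec:Roots} to $(\Psi,\gamma^d)$
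with $Q=q^d$. For one torus, choose coordinates on one component in each orbit of
classical components, and carry them round the orbit by $\gamma$. Transfer them to the
other tori by conjugation in $G$. Then $W$ and $\gamma$ permute the disjoint union $I$ of
the index sets of the classical components. Let $\nu(T)$ be the number of cycles of
$\gamma$ on $I$; this does not depend on the conjugating element.

The test forms lie in the root lattice, so they are characters of $T$. We say that
$s\in T^F$ is \emph{admissible for $\Psi$} if no test form of $\Psi$ is trivial at $s$.
As in \eqref{eq:shift}, this depends only on the $\gamma$-orbit of $\Psi$. We call $s$
\emph{admissible} if it is admissible for every component. Admissible elements may be far
from regular, but the next lemma shows that they serve the same purpose.

\begin{lemma}\label{Lem:Tori}
Let $s\in T^F$ be admissible, and let $T'$ be an $F$-stable maximal torus of
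$C_G^\circ(s)$. Then either $T'$ is conjugate to $T$ under $C_G^\circ(s)^F$, or
$\nu(T')<\nu(T)$.
\end{lemma}

\begin{proof}
Every root that is trivial at $s$ has the form $\pm x_i\pm x_j$ in a classical component.
Join $i$ and $j$ when there is such a root, and call the connected components of the
resulting graph on $I$ \emph{blocks}. Let $i\ne j$ lie in the same block. Adding roots
along a path shows that one of the roots $x_i\pm x_j$ is trivial at $s$. In case (BCD)
they are not both trivial, since $2x_i$ is a test form. Hence the Weyl group $W_s$ of
$C_G^\circ(s)$ acts faithfully on $I$, as the product of the symmetric groups on the
blocks. Moreover, by admissibility, a block meets each cycle of $\gamma$ at most once.

The map $\gamma$ permutes the blocks. If a block $K$ has an orbit of length $a$, then
$\gamma^a$ fixes $K$ pointwise, and so $\gamma$ has exactly $|K|$ cycles on the union of
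this orbit.

The $C_G^\circ(s)^F$-classes of $F$-stable maximal tori of $C_G^\circ(s)$ correspond to
the $W_s$-classes in the coset $W_s\gamma$ (see \cite[1.14]{DL}). Let $T'$ correspond to
$v\gamma$, so that $\nu(T')$ is the number of cycles of $v\gamma$. Its cycles on the union
of the orbit of $K$ correspond to the cycles of $(v\gamma)^a$ on $K$. Thus
$\nu(T')\le\nu(T)$, and if equality holds then $(v\gamma)^a$ fixes $K$ pointwise for each
$K$. In that case choose one block $K$ from each orbit and define
\[ u(\gamma^k i)=(v\gamma)^k i\qquad(i\in K,\ 0\le k<a). \]
This permutation preserves every block, so it comes from an element $u\in W_s$. The
elements $u\gamma u^{-1}$ and $v\gamma$ of $W_s\gamma$ agree on $I$, and so they are
equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Indep}]
The `if' part follows from \eqref{eq:DL}. For the converse, suppose that $f^\circ=0$ but
that some $f_T$ is non-zero. Choose such a torus $T$ with $\nu(T)$ least. If $s\in T^F$
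is admissible, Lemma~\ref{Lem:Tori} shows that the right-hand side of \eqref{eq:DL} is a
non-zero multiple of $f_T(s)$. So $f_T$ vanishes at all admissible elements.

Let $\Psi_1,\dots,\Psi_k$ represent the $\gamma$-orbits of components. We show by
induction on $j$ that $f_T(s)=0$ whenever $s$ is admissible for
$\Psi_{j+1},\dots,\Psi_k$. We have just proved the case $j=0$, and the case $j=k$ is the
desired contradiction.

Let $s=t(y^*)$ be admissible for $\Psi_{j+1},\dots,\Psi_k$. Let $L$ be the coroot lattice
of $\Psi_j$ and let $d$ be the length of its orbit. The space $Y\otimes\Q$ is the direct
sum of its $W$-fixed part and the spaces spanned by the components. Let $y_0$ be the
projection of $(1+F+\dots+F^{d-1})y^*$ to $L\otimes\Q$. It is a coweight. Define
\[ g(y_0+y)=f_T\bigl(t(y^*+y)\bigr)\qquad(y\in L). \]
We check the hypotheses of Lemma~\ref{Lem:Key}, with $F^d$ in place of $F$. The numerical
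conditions pass from $q$ to $q^d$.

For (i), let $\sigma\in W(\Psi_j)$ commute with $\gamma^d$. Then
$\tilde\sigma=\prod_{a=0}^{d-1}\gamma^{-a}\sigma\gamma^a$ lies in $W^F$, and its factors
act on different components. Put $y'=y^*+y$. Modulo $(F-1)Y$ we have
\[ \tilde\sigma y'-y'=\sum_{a}(\gamma^{-a}\sigma\gamma^a-1)y'
\equiv\sum_a(\sigma-1)F^ay'=(\sigma-1)(y_0+y), \]
where the congruence is obtained by applying $F^a$ to the $a$th term. So the invariance
of $f_T$ under $\tilde\sigma$ gives the invariance of $g$ under $\sigma$.

For (ii), note that \eqref{eq:series} implies $wF^dw^{-1}\in W_\theta F^d$, because
$\gamma$ normalises $W_\theta$. The characters of $T^F$ from one Lusztig series therefore
restrict to $F^d$-characters of $L$ from one series.

For (iii), write $(F-1)^{-1}=(F^d-1)^{-1}(1+F+\dots+F^{d-1})$. This shows that the
projection of $(F-1)^{-1}(y^*+y)$ to $L\otimes\Q$ is $(F^d-1)^{-1}(y_0+y)$. Its
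projections to the components in other orbits do not depend on $y$. So if $y_0+y$ is
admissible then $t(y^*+y)$ is admissible for $\Psi_j,\dots,\Psi_k$, and $g(y_0+y)=0$ by
induction.

Lemma~\ref{Lem:Key} now gives $f_T(s)=g(y_0)=0$.
\end{proof}

\subsection{Proof of Lemma \ref{Lem:Key}}\label{Sec:Proof}
We use the notation of \S\ref{Sec:Roots}. The hypothesis on $Q$ implies that $Q>2^{12}$,
and hence that $Q>6000r$. Both $g$ and admissibility are invariant under translation by
$(F-1)L$.

\medskip\noindent\emph{The exceptional case.}
Let $A=L/(F-1)L$, and let $B$ be the set of $y\in A$ for which $y_0+y$ is not admissible.
Given a root $\alpha$, let $k$ be the order of the homomorphism
$y\mapsto\alpha((F-1)^{-1}y)$ from $A$ to $\Q/\Z$. Then $\mu=k\alpha\circ(F-1)^{-1}$ is a
non-zero weight. The coroots of the roots having the same length as $\alpha$ span
$L\otimes\Q$, so $\mu$ takes a non-zero integer value on one of them. For an invariant
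Euclidean norm this gives $\|\mu\|\ge\|\alpha\|/2$. Therefore
\[ k\|\alpha\|=\|\mu\circ(Q\gamma-1)\|\ge(Q-1)\|\alpha\|/2. \]
The points excluded by $\pm\alpha$ thus make up a proportion at most $2/(Q-1)$ of $A$, and
so $|B|/|A|\le240/(Q-1)$. The function $y\mapsto g(y_0+y)$ is supported on $B$ and
involves at most $r|W|$ characters. Since $240\,r|W|<Q-1$, it is zero by
Lemma~\ref{Lem:Unc}.

\medskip\noindent\emph{Case \emph{(BCD)}.}
Choose an index in each cycle $c$ of $\gamma$, and write $e_c$ and $x_c$ for the
corresponding basis vector and coordinate. If $c$ has length $m$ then
$\gamma^me_c=\eps e_c$ for a sign $\eps$. Put $N=Q^m-\eps$ and $A_c=\Z/N\Z$. Then
\begin{equation}\label{eq:inverse}
(F-1)^{-1}e_c=\frac{\eps}{N}\sum_{a=0}^{m-1}Q^a\gamma^ae_c .
\end{equation}
In particular $2Ne_c\in(F-1)L$. So for any $y_1\in y_0+L$ the function
\[ g_1\bigl((k_c)\bigr)=g\Bigl(y_1+\sum_c2k_ce_c\Bigr) \]
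is defined on $\prod_cA_c$. It suffices to show that $g_1=0$.

We first make $g_1$ symmetric. Put $t_1=(F-1)^{-1}y_1$. If $c\ne c'$ have the same length
and sign, then the root $\alpha=x_c-x_{c'}$ satisfies $\alpha\circ(F^m-1)=\eps N\alpha$,
and so $N\alpha(t_1)\in\Z$. We may add multiples of $2e_c$ to $y_1$, since this only
translates $g_1$. By \eqref{eq:inverse}, doing so changes $x_c(t_1)$ by an arbitrary
multiple of $2/N$ and does not affect the other cycles. We may therefore assume that
$x_c(t_1)$ takes at most two values as $c$ runs over the cycles of a given length and
sign. Define the type of $c$ to be $(m,\eps,x_c(t_1))$. There are at most four types of
each length.

Let $c\ne c'$ have the same type, and let $\sigma$ be the product of the reflections in
the mutually orthogonal coroots $\gamma^a(e_c-e_{c'})$ for $0\le a<m$. Then $\sigma$
commutes with $\gamma$ and exchanges $e_c$ and $e_{c'}$. By \eqref{eq:shift}, the
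corresponding roots take integer values at $t_1$. Hence $\sigma t_1-t_1\in L$ and
$\sigma y_1-y_1\in(F-1)L$. By (i), $g_1$ is symmetric in $k_c$ and $k_{c'}$.

The values of the test forms supported on $c$ depend only on $k_c$. Let
$B_c\subseteq A_c$ be the set of $k_c$ for which one of them is an integer. Applying
$\sigma$ shows that $B_c$ depends only on the type of $c$. By (iii), $g_1$ vanishes on
$\prod_c(A_c\setminus B_c)$. By \eqref{eq:shift} and \eqref{eq:inverse}, $B_c$ is the
union of the solution sets of at most $2m-1$ conditions of the form
\[ \text{constant}+2k_c(1\pm Q^a)/N\in\Z, \]
where $0\le a<m$ and the sign is $+$ if $a=0$. A common divisor of $Q^a\pm1$ and $N$
divides one of $Q^{m-a}\pm1$. So each condition has at most $2(Q^{\lfloor m/2\rfloor}+1)$
solutions, and
\[ |B_c|/|A_c|\le16\,m\,Q^{-\lceil m/2\rceil}. \]

Identify a character of $A_c$ with its value $\xi$ at $1$. Give the corresponding
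variable weight $m$, and take its label to be the orbit of $\xi$ under the maps
$\xi\mapsto\xi^Q$ and $\xi\mapsto\xi^{-1}$. This orbit has at most $2m$ elements. An
$F$-character $\theta$ of $L$ gives the character $(\theta(2e_c))_c$ of $\prod_cA_c$.
Since $\theta(2\gamma^ae_c)^{Q^a}=\theta(2e_c)$, its content at a label $\ell$ is the
number of indices $i$ such that $\theta(2e_i)\in\ell$. This number is unchanged by the
action of $W$. So by (ii), at most $r$ contents occur in $g_1$.

Any $r$ distinct functions are separated by some set of fewer than $r$ points, as one sees
by adding points one at a time (compare \cite{Bondy}). Choose such a set $\Lambda_0$ of
labels. By Lemma~\ref{Lem:Unc},
\[ \delta(\Lambda_0\cup\Lambda)\le(r+|\Lambda|)\sum_{m\ge1}4\cdot2m\cdot
16m\,Q^{-\lceil m/2\rceil}\le\frac{768(r+|\Lambda|)}{Q}<\frac{|\Lambda|+1}{2}. \]
Proposition~\ref{Prop:Sym} shows that $g_1=0$.

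\medskip\noindent\emph{Case \emph{(A)}.}
Put $u=\eps Q$, so that $F=u\pi$ acts on $\Z^n$. The coweight $y_0$ is the projection of a
vector in $\Z^n$. We may therefore identify $y_0+L$ with a coset of $L$ in $\Z^n$,
compatibly with the action of $W$ and with admissibility. Since $F-1$ multiplies the
coordinate sum by $u-1\ne0$, the group $L/(F-1)L$ embeds in
\[ A=\Z^n/(F-1)\Z^n\cong\prod_c\Z/(u^{m}-1)\Z. \]
Here $c$ runs over the cycles of $\pi$, $m$ is the length of $c$, and the factor for $c$
is generated by a basis vector $e_c$. Regard $g$ as a function on a coset in $A$, and
extend it by zero. The characters occurring in the extension restrict on $L$ to those in
(ii).

Take the type of a cycle to be its length $m$, and put $A_m=\Z/(u^m-1)\Z$. By (i), $g$ is
symmetric in the factors of each type. The calculation in \eqref{eq:inverse} shows that
$(k_c)$ is admissible if and only if each $k_c$ lies outside
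\[ B_m=\{k\in A_m:(u^a-1)k=0\text{ for some $a$ with $0<a<m$}\}. \]
It is enough to let $a$ run over the proper divisors of $m$. Thus $B_1$ is empty, $B_2$ is
the subgroup of order $|u-1|$, and in general
$|B_m|/|A_m|\le6\,Q^{-\lceil m/2\rceil}$.

Again identify a character of $A_m$ with a root of unity $\xi$. Give it weight $m$, and
take its label to be its orbit under $\xi\mapsto\xi^u$, which has at most $m$ elements.
The content at $\ell$ of a character $\hat\theta$ of $A$ is the number of $i$ such that
$\hat\theta(e_i)\in\ell$. The group $C=\{\eta:\eta^{u-1}=1\}$ acts by multiplication on
labels, and hence on contents.

We claim that the contents occurring in $g$ lie in at most $r$ orbits of $C$. Let $\theta$
be an $F$-character of $L$ and extend it to a character $\hat\theta$ of $A$. The group
$W_\theta$ is generated by transpositions that fix $\hat\theta$. So if
$wFw^{-1}\in W_\theta F$, then $\hat\theta\circ w$ is $F$-invariant. It is therefore a
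character of $A$, with the same content as $\hat\theta$. Every other character of $A$
extending $\theta\circ w$ is obtained from it by multiplying its values at all the $e_i$
by a single $\eta\in C$. This proves the claim. Let $\E$ be the union of these orbits.

Call a $C$-orbit of labels a \emph{column}. If $\Lambda$ is a union of columns, then $C$
acts on the set $\E_\Lambda$ of restrictions of members of $\E$ to $\Lambda$. Consider
\[ \sum_{O}\bigl(1+\log_2|O|\bigr)\le r\bigl(1+\log_2|C|\bigr), \]
where $O$ runs over the orbits of $C$ on $\E_\Lambda$. If $\Lambda$ does not separate
$\E$, we can add a column to get a set $\Lambda'$ for which the equivariant surjection
$\E_{\Lambda'}\to\E_\Lambda$ is not injective. Then either two orbits map to one, or some
orbit maps to an orbit of at most half its size. In either case the sum increases by at
least~$1$. Hence $\E$ is separated by a union $\Lambda_0$ of $J$ columns, where
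\[ J\le2r\log_2Q\le Q/256,\qquad|\Lambda_0|\le J(Q+1)\le Q^2/128. \]

It remains to estimate $\delta(\Lambda_0\cup\Lambda)$. Type $1$ contributes nothing. By
Lemma~\ref{Lem:Unc}, the types $m\ge3$ contribute at most
\[ (|\Lambda_0|+|\Lambda|)\sum_{m\ge3}6m\,Q^{-\lceil m/2\rceil}
\le\frac{48(|\Lambda_0|+|\Lambda|)}{Q^2}\le\frac38+\frac{48|\Lambda|}{Q^2}. \]
For type $2$ we argue directly. The characters trivial on $B_2$ form the group
$D=\{\xi:\xi^{u+1}=1\}$, and $\delta_{B_2}(X)$ is the number of cosets of $D$ contained in
$X$. The characters of $A_2$ with labels in a given column, if there are any, form a set
$C\xi\cup C\xi^u$. As $|C\cap D|\le2$, this set meets each coset of $D$ in at most four
elements. So each coset has at least $Q-1-4J\ge Q/2$ elements with labels outside
$\Lambda_0$. Each label accounts for at most two elements, so type $2$ contributes at
most $4|\Lambda|/Q$.

The total is less than $(|\Lambda|+1)/2$, and Proposition~\ref{Prop:Sym} shows that
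$g=0$.\hfill$\Box$

\subsection{Two remaining problems}
Outside the general linear groups our results say nothing about small fields, and we have
not considered the Suzuki and Ree groups.

\begin{problem}
What is the least $q_0$ such that the conclusion of Theorem~\ref{Thm:Main} holds for all
$G$ whenever $q\ge q_0$?
\end{problem}

Theorem~\ref{Thm:GL} shows that $q_0\ge3$.

\begin{problem}
Can the factor $\log_2q$ be removed from Theorem~\ref{Thm:Indep}?
\end{problem}

The number of series cannot be allowed to reach $q$. For $q$ odd, the group $\GL_2(q)$ has
$q$ irreducible characters $\chi$ lying over a given non-square character of the centre.
If $v$ is a non-identity unipotent element, then by column orthogonality the non-zero
function $\sum\overline{\chi(v)}\chi$ vanishes on all semisimple elements. Like every
class function on $\GL_2(q)$, it is a linear combination of Deligne--Lusztig characters.

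\section{Consequences for decomposition matrices}

To prove Theorem~\ref{Thm:Main}, apply Theorem~\ref{Thm:Indep} to $f=\chi-c\psi$ with
$r=2$. The numerical hypotheses hold, because $q\ge1024\log_2q$ whenever $q\ge2^{14}$.
This gives the stated equivalence. Every irreducible character occurs in some
$R_T(\theta)$, by \cite[7.7]{DL}. So when the equivalent conditions hold, $\chi$ and $\psi$
occur in a common $R_T(\theta)$, and therefore lie in the same series.\hfill$\Box$

\medskip
Recall that a class function is \emph{uniform} if it is a linear combination of
Deligne--Lusztig characters.

\begin{corollary}
Let $G$ and $q$ be as in Theorem~\ref{Thm:Main}.
\begin{enumerate}
\item[(i)] The row of the decomposition matrix labelled by a uniform irreducible character
is not proportional to any other row. In particular, if $q\ge2^{14}$ then for every $n$ no
two rows for $\GU_n(q)$ are proportional.
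\item[(ii)] If $R_T(\theta)^\circ$ and $R_{T'}(\theta')^\circ$ are proportional, then
$(T,\theta)$ and $(T',\theta')$ are conjugate under $G^F$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If $\chi$ is uniform and $\chi^\circ=c\psi^\circ$, then
$1=\langle\chi,\chi\rangle=c\langle\psi,\chi\rangle$, and so $\psi=\chi$. All characters
of $\GU_n(q)$ are uniform by \cite{LS}.

(ii) By Theorem~\ref{Thm:Indep}, some $R_T(\theta)-cR_{T'}(\theta')$ is orthogonal to all
uniform functions, and so it is zero. Now use the orthogonality relations \cite[6.8]{DL}.
\end{proof}

As in \cite{Wildon}, these results can be restated in terms of class sums. Let
$Z_{\mathrm{ss}}$ be the subalgebra of $Z(\C G^F)$ generated by the semisimple class sums.
The central character of $\chi$ sends the sum of a class $K$ containing $s$ to
$|K|\chi(s)/\chi(1)$. So the central characters of $\chi$ and $\psi$ agree on
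$Z_{\mathrm{ss}}$ exactly when $\chi^\circ$ and $\psi^\circ$ are proportional. A unital
algebra of functions on a finite set contains every function that is constant on the sets
of points it fails to separate. We deduce the following.

\begin{corollary}
Let $G$ and $q$ be as in Theorem~\ref{Thm:Main}. Then $Z_{\mathrm{ss}}$ contains the
central idempotent of every Lusztig series, and that of every uniform irreducible
character.\hfill$\Box$
\end{corollary}

\section{General linear groups}

We now prove Theorem~\ref{Thm:GL}. Take a variable $y_h$ of degree $\deg h$ for each monic
irreducible polynomial $h\ne X$ over $\F_q$. If $s\in\GL_n(q)$ has characteristic
polynomial $\prod h^{a_h}$, put $y^s=\prod y_h^{a_h}$. For a class function $f$ on
$\GL_n(q)$ define
\[ \Phi(f)=\frac1{|\GL_n(q)|}\sum_s\St(s)f(s)\,y^s. \]
This is essentially a specialisation of Green's characteristic map (see
\cite[Ch.~IV]{Macdonald}). Semisimple classes are determined by their characteristic
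polynomials, so $\Phi(f)=0$ if and only if $f^\circ=0$.

Let $\theta\in\phi\in\mathcal O$, let $k\ge1$ and put $m=kd(\phi)$. Regard
$\F_{q^m}^\times$ as a subgroup of $\GL_m(q)$, and set
\[ P_{\phi,k}=\frac{(-1)^{m-1}}{q^m-1}\sum_{a\in\F_{q^m}^\times}\theta(a)\,y^a. \]
Let $S_{\phi,\lambda}$ be the result of substituting $P_{\phi,k}$ for the power sum $p_k$
in the Schur function $s_\lambda=\sum_\rho z_\rho^{-1}\chi^\lambda_\rho p_\rho$. Green's
character formula, in the form given in \cite{LS}, states that
\[ \chi^{\bl}=\pm\sum_{\boldsymbol\rho}\Bigl(\prod_\phi z_{\boldsymbol\rho(\phi)}^{-1}\,
\chi^{\bl(\phi)}_{\boldsymbol\rho(\phi)}\Bigr)
R_{T_{\boldsymbol\rho}}(\theta_{\boldsymbol\rho}). \]
Here $\boldsymbol\rho(\phi)$ runs over the partitions of $|\bl(\phi)|$. Each part $k$ of
$\boldsymbol\rho(\phi)$ contributes to $T_{\boldsymbol\rho}^F$ a factor
$\F_{q^{kd(\phi)}}^\times$, on which $\theta_{\boldsymbol\rho}$ is a member of $\phi$. By
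\cite[7.3]{DL}, $\St\cdot R_T(\theta)$ is $\eps_G\eps_T$ times the character induced from
$\theta$. Hence $\Phi$ sends $R_{T_{\boldsymbol\rho}}(\theta_{\boldsymbol\rho})$ to the
product of the corresponding $P_{\phi,k}$, and
\begin{equation}\label{eq:product}
\Phi(\chi^{\bl})=\pm\prod_\phi S_{\phi,\bl(\phi)}.
\end{equation}

We shall show that this is a factorisation into irreducible polynomials. Let $L_{\phi,k}$
be the linear part of $P_{\phi,k}$. It involves only variables of degree $m$, whereas
$P_{\phi,k}-L_{\phi,k}$ involves only variables of smaller degree. The next lemma compares
orbit sums of characters on the generators of a finite field. Comparisons of this kind go
back to Henniart \cite{Henniart}.

\begin{lemma}\label{Lem:Linear}
Each $L_{\phi,k}$ is non-zero. Suppose that $\phi\ne\psi$, that $kd(\phi)=ld(\psi)=m$, and
that $L_{\phi,k}$ and $L_{\psi,l}$ are proportional. Then either $m=2$ and $q\le3$, or
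$(q,m)=(2,4)$ and $\phi,\psi$ are the trivial orbit and the orbit of characters of
order~$5$.
\end{lemma}

\begin{proof}
Let $B$ be the set of elements of $\F_{q^m}^\times$ that do not generate $\F_{q^m}$ over
$\F_q$. If $a\notin B$ has minimal polynomial $h$, then the coefficient of $y_h$ in
$L_{\phi,k}$ is a fixed non-zero multiple of $\sum_{\theta\in\phi}\theta(a)$. So if
$L_{\phi,k}=0$, there is a non-zero function supported on $B$ whose constituent characters
form one orbit. If two linear parts are proportional, there is one whose constituents form
at most two orbits. By Lemma~\ref{Lem:Unc}, the first is impossible if $m|B|<q^m-1$, and
the second is impossible if
\begin{equation}\label{eq:B}
2m|B|<q^m-1.
\end{equation}

Since $|B|<2q^{\lfloor m/2\rfloor}$, inequality \eqref{eq:B} holds for $m\ge11$. If $m=1$
then $B$ is empty. If $m$ is a power of a prime $\ell$ then $|B|=q^{m/\ell}-1$, and if $m$
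is $6$ or $10$ then $|B|=q^{m/2}+q^2-q-1$. It follows that \eqref{eq:B} fails only for
$(q,m)=(2,2)$, $(3,2)$, $(2,4)$ and $(2,6)$. In these cases $|B|=1,2,3,9$ respectively,
and $m|B|<q^m-1$ still holds. This proves the first assertion.

Let $(q,m)=(2,4)$. The constituents of a function supported on $B=\F_4^\times$ form a union
of cosets of the group of characters of order dividing $5$. Two orbits contain at most
eight characters, so there is just one coset. It is stable under squaring, so it is the
subgroup itself. This is the stated exception.

Let $(q,m)=(2,6)$, so that $B=\F_8^\times\cup\F_4^\times$. In a function supported on $B$,
the coefficient of $\theta$ has the form
$b(\theta|_{\F_8^\times})+b'(\theta|_{\F_4^\times})$. Arrange these numbers in a
$7\times3$ array, in which each entry is shared by three characters. Two orbits contain at
most twelve characters, so at most four entries are non-zero. Some row is therefore zero,
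and so $b'$ is constant. Hence the non-zero entries form exactly one row. By stability
under squaring, this row consists of the characters of order dividing $9$. But these form
three orbits, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:Irred}
If $\lambda$ is non-empty then $S_{\phi,\lambda}$ is irreducible over $\C$. Two of these
polynomials with different indices $(\phi,\lambda)$ are not proportional, except that
$S_{1,(2)}=-S_{\omega,(1)}$ when $q=2$.
\end{lemma}

\begin{proof}
Let $k$ be the largest hook length of $\lambda$, and let $\lambda^-$ be obtained by
removing this hook. By the Murnaghan--Nakayama rule,
\begin{equation}\label{eq:MN}
s_\lambda=\pm k^{-1}s_{\lambda^-}\,p_k+R,
\end{equation}
where $s_{\lambda^-}$ and $R$ involve only $p_1,\dots,p_{k-1}$. The Schur function
$s_\lambda$ is irreducible in the ring of symmetric functions over $\Z$, and hence over
$\Q$ (see \cite{Farahat}, or \cite{BRW} for all connected skew shapes). Hence
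$s_{\lambda^-}$ and $R$ are coprime over $\Q$, and so over $\C$. By \eqref{eq:MN},
$s_\lambda$ is irreducible over $\C$.

Fix $\phi$. Since each $L_{\phi,j}$ is non-zero, we may replace one variable of each degree
$jd(\phi)$ by $P_{\phi,j}$ to obtain a new system of free generators for the polynomial
ring. So the $S_{\phi,\lambda}$ are irreducible, and for fixed $\phi$ they are linearly
independent.

By \eqref{eq:MN}, the variables of greatest degree in $S_{\phi,\lambda}$ have degree
$m=kd(\phi)$. The terms involving them sum to $\pm k^{-1}S_{\phi,\lambda^-}L_{\phi,k}$. So
if $S_{\phi,\lambda}$ and $S_{\psi,\mu}$ are proportional and $\phi\ne\psi$, then we are in
one of the exceptional cases of Lemma~\ref{Lem:Linear}.

Suppose that $m=2$. Then $\lambda^-$ and $\mu^-$ are empty, and up to sign both polynomials
are images of irreducible characters of $\GL_2(q)$. If $q=2$, write $y_1$ and $y_2$ for the
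variables of degrees $1$ and $2$. We find that
\[ S_{1,(2)}=\tfrac13(y_1^2-y_2)=-S_{\omega,(1)},\qquad
S_{1,(1,1)}=\tfrac13(2y_1^2+y_2). \]
If $q=3$, let $V$ be the Brauer character of the natural module. The two linear and two
Steinberg characters have distinct irreducible reductions. The three cuspidal characters
reduce to $1+\det$, $V$ and $V\otimes\det$. No two of these seven reductions are
proportional.

Suppose finally that $(q,m)=(2,4)$. Then one polynomial comes from a cuspidal character of
$\GL_4(2)$. The other has the same degree, so it comes from the unipotent character
labelled by a hook partition $\lambda$ of $4$. The first polynomial is a linear combination
of powers of single variables. So the cuspidal character vanishes on elements of order
$7$, and on elements of order $3$ with a $2$-dimensional fixed space. But the unipotent
characters labelled by $(4)$ and $(1^4)$ take the value $1$ on the former, and those
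labelled by $(3,1)$ and $(2,1,1)$ take the values $2$ and $-1$ on the latter. So this case
does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:GL}]
The reductions of $\chi^{\bl}$ and $\chi^{\bmu}$ are proportional if and only if the two
products \eqref{eq:product} have the same irreducible factors, up to scalars. If $q>2$ then
Lemma~\ref{Lem:Irred} shows that this forces $\bl=\bmu$.

Let $q=2$, and suppose that the reductions are proportional. Consider the pairs
$(\phi,\bl(\phi))$ and $(\phi,\bmu(\phi))$ with non-empty second entry. Apart from
$(1,(2))$ and $(\omega,(1))$, the same pairs occur for $\bl$ and $\bmu$. The number of
these two special pairs is also the same for both. As $\bl\ne\bmu$, we may assume that
$\bl$ has only the first and $\bmu$ only the second. If $\bmu(1)$ were non-empty it would
give a non-special pair, and so would equal $\bl(1)=(2)$, which is absurd. Hence $\bmu(1)$
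is empty, and similarly so is $\bl(\omega)$. This is the condition in (ii).

Conversely, under this condition $\Phi(\chi^{\bl})=\pm\Phi(\chi^{\bmu})$. So the reductions
agree up to sign, and since both have positive degree, they are equal.
\end{proof}

The argument with central characters in \S 3 now gives our last result.

\begin{corollary}\label{Cor:GLcentre}
The semisimple class sums generate $Z(\C\GL_n(q))$ as an algebra if and only if $q>2$ or
$n\in\{1,3,4\}$.\hfill$\Box$
\end{corollary}

\end{document}
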